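# Homotopical variations and Zariski–van Kampen theorems in the metastable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a non-singular quasi-projective variety of dimension $d$ and $L$ a generic hyperplane section. Chéniot and Eyral conjectured that the homotopical variations of a generic pencil generate the kernel of $\pi_{d-1}(L)\to\pi_{d-1}(X)$. We prove this conjecture, its refinement for complements of projective sets, and a version for singular varieties. We then determine the kernel of $\pi_q(L)\to\pi_q(X)$ for every $q\le 2d-4$. It is generated by the variations and one further operator, and by the variations alone if $X$ is affine. For every $d\ge3$, both statements fail in degree $2d-3$.

Mathematics Subject Classification: 14F35 (Primary), 14D05, 32S50, 55Q05 (Secondary).

## Introduction

A generic hyperplane section carries the low homotopy groups of a variety. This article concerns the degrees in which it no longer does. Let $Z\subset Y$ be closed algebraic subsets of complex projective space $\mathbb P^n$, $n\ge2$. Put $X=Y\setminus Z$, and let $d$ be the smallest dimension of an irreducible component of $X$. If $L$ is a generic hyperplane section of $X$, the pair $(X,L)$ is $m$-connected in each of the following situations:

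**(a)** $X$ is non-singular, $d\ge2$ and $m=d-1$ (cf. [HL1], [GM]);

**(b)** $X=\mathbb P^n\setminus Z$, where $Z\ne\emptyset$ has codimension $c$, and $m=n+c-2$ (cf. [C1]).

The natural map $\pi_q(L)\to\pi_q(X)$ can therefore have a kernel only if $q\ge m$.

To study this kernel, one includes the hyperplane in a generic pencil. Let $M$ be the section of $X$ by the axis. Each exceptional member has a monodromy $h_i\colon L\to L$ fixing $M$ pointwise. By gluing a relative cell to its image under $h_i$, Chéniot and Eyral [CE] defined operators
$$\mathrm{VAR}_{i,q}\colon\ \pi_q(L,M)\to\pi_q(L).$$
Let $V_q$ be the sum of their images, or the normal subgroup they generate if $q=1$. This subgroup dies in $X$, so there is an epimorphism
$$\pi_m(L)/V_m\longrightarrow\pi_m(X).\tag{1}$$
Its homological counterpart is an isomorphism by a theorem of Chéniot [C2]. The map (1) itself is an isomorphism for the complement of a plane curve, by Zariski [Za] and van Kampen [vK]. It is also one for the complement of a hypersurface with isolated singularities. This is [CE, Theorem 5.2], which rests on work of Libgober [Li] and Chéniot–Libgober [CL]. Conjecture 6.1 of [CE] predicts that (1) is an isomorphism in both situations (a) and (b).

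Three later works are close to this question. Eyral and Petrov [EP] settled the case $m=1$, singular varieties included. Tibăr [T] gave, in degrees $m\ge3$ and for possibly non-generic pencils, a similar statement with other variation maps, defined modulo the complement of Milnor balls. One can pass from his statement to (1) by a Lefschetz theorem for the exceptional sections. His argument compares the subgroups after dividing by the action of the fundamental group, and we do not rely on it. Recently, Hamm [H2] proved a semi-local homotopical theorem as a step towards the global conjecture, together with a global homological theorem for singular varieties. All these results concern the first degree in which a kernel can occur.

Our first result is the whole conjecture.

**Theorem A.** – *The map (1) is an isomorphism in situations (a) and (b).*

For singular $X$, under a depth hypothesis, the left-hand side of (1) is the $m$-th homotopy group of $X$ with its zero-dimensional strata removed (Theorem 5.2).

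Our main result goes on to almost twice the Lefschetz degree. We define a group $\mathrm{Inv}_{q-1}$ of relative $(q-1)$-cells which persist through all the exceptional sections, and a degeneration operator $\mathrm{DEG}_q$ on this group.

**Theorem B.** – *Let $X$ be non-singular of pure dimension $d$, and let $2\le q\le2d-4$. Then the sequence*
$$\mathrm{Inv}_{q-1}\xrightarrow{\ \mathrm{DEG}_q\ }\pi_q(L)/V_q\longrightarrow\pi_q(X)\tag{2}$$
*is exact. If $X$ is affine (for instance, the complement of an arbitrary projective hypersurface) or is a projective complete intersection, then the kernel of $\pi_q(L)\to\pi_q(X)$ is exactly $V_q$.*

The operator $\mathrm{DEG}_q$ cannot be omitted in general (Example 7.2). The range is the best possible in every dimension.

**Theorem C.** – *For every $d\ge3$ there are a non-singular affine variety of dimension $d$ and a pencil as above such that all the groups $\mathrm{Inv}_j$ vanish, while $V_{2d-3}$ has infinite index in the kernel of $\pi_{2d-3}(L)\to\pi_{2d-3}(X)$.*

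Several ingredients are borrowed. The idea of deleting the points of tangency and applying the Lefschetz theorem to the exceptional sections comes from [C1] and [C2], and is also used in [EP] and [H2]. Variations appear as boundary maps in [T]. The operator $\mathrm{DEG}_q$ is modelled on the degeneration operators of [Li]. We combine these ideas in a two-step construction of the homotopy type from $L$, and apply homotopy excision to each step in its full range.

Section 1 fixes the notation for pencils. The two-step construction is given in Section 2, and the homotopy lemma which applies to it in Section 3. Section 4 contains the main theorem, valid for any quasi-projective variety under a connectivity hypothesis. Theorems A and B are deduced in Sections 5 and 6. Section 7 treats optimality.

**Notation 0.1.** – Homotopy groups are based at a point $*\in M$, which is omitted. A relative $q$-cell of $(A,B)$ is a map $I^q\to A$ sending the face $x_q=0$ into $B$ and the other faces to $*$. *Equivalence* means weak homotopy equivalence. A semi-algebraic set and a closed semi-algebraic subset form a CW pair by triangulation [Lo]. We use the gluing lemma, by which pushouts along cofibrations preserve equivalences. We also use the Blakers–Massey theorem in the following form (cf. [BM], [Ha, Theorem 4.23]).

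**(BM)** *Let $(A,B)$ be an $a$-connected CW pair with $B$ connected, and $g\colon B\to Q$ a $b$-connected map, with $a,b\ge1$. Then $\pi_j(A,B)\to\pi_j(Q\cup_gA,Q)$ is bijective for $j<a+b$ and surjective for $j=a+b$.*

## 1. Generic pencils and variation operators

Let $X=Y\setminus Z$ be possibly singular. Fix a Whitney stratification $\mathcal S$ of $Y$ in which $Z$ is a union of strata. Let $(\mathcal P(\mu))_{\mu\in\mathbb P^1}$ be a pencil of hyperplanes whose axis $\mathcal M$ is transverse to $\mathcal S$ and meets $X$. Let $\mathcal L=\mathcal P(\lambda)$ be a member transverse to $\mathcal S$. As in [CE], no other genericity is required.

The points at which some member is not transverse to $\mathcal S$ form a finite set $\Sigma$, disjoint from $\mathcal M$ (cf. [C1]). The *exceptional members* $\mathcal L_i=\mathcal P(\lambda_i)$, $1\le i\le N$, are those which meet $\Sigma$. Finitely many other members, different from $\mathcal L$, may be added to the list, so we assume $N\ge1$. Put
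$$X^\circ=X\setminus\Sigma,\qquad M=\mathcal M\cap X,\qquad L_0=L=\mathcal L\cap X,\qquad L_i=\mathcal L_i\cap X^\circ\quad(i\ge1).$$
The sets $(S\cap\mathcal L_i)\setminus\Sigma$, $S\in\mathcal S$, and the points of $\Sigma\cap\mathcal L_i$ give a Whitney stratification of $Y\cap\mathcal L_i$. The hyperplane $\mathcal M$ of $\mathcal L_i$ is transverse to it. The same holds for $\mathcal L$.

Consider the blown-up spaces
$$\tilde Y=\{(x,\mu)\in Y\times\mathbb P^1\mid x\in\mathcal P(\mu)\},\qquad \tilde X=\tilde Y\cap(X^\circ\times\mathbb P^1),$$
with projection $p$ to $\mathbb P^1$. Note that $\Sigma$ has been removed from $\tilde X$. For $E\subset\mathbb P^1$, write $\tilde X_E=\tilde X\cap p^{-1}(E)$. There is a Whitney stratification of $\tilde Y$, induced by $\mathcal S$, in which $\tilde X$ and $M\times\mathbb P^1$ are unions of strata and $p$ is a stratified submersion away from $\Sigma$. By the first isotopy lemma of Thom–Mather, $\tilde X$ is a fibre bundle over $\mathbb P^1\setminus\{\lambda_1,\dots,\lambda_N\}$ (cf. [C1, §11]).

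**Definition 1.1.** – Let $(A,M)$ be a CW pair and $\kappa\colon E\to\mathbb P^1$ a map. An *$A$-family above $\kappa$* is a map $\phi\colon A\times E\to X^\circ$ such that $\phi(x,e)\in\mathcal P(\kappa(e))$ for all $(x,e)$, and $\phi(x,e)=x$ for $x\in M$. We also regard it as the map $(x,e)\mapsto(\phi(x,e),\kappa(e))$ into $\tilde X$.

The relative homotopy lifting property gives the following lemma.

**Lemma 1.2.** – *Let $E$ be a finite complex, $E'$ a subcomplex which is a deformation retract of $E$, and $\kappa\colon E\to\mathbb P^1$ a map avoiding the $\lambda_i$. Every $A$-family above $\kappa|E'$ extends to one above $\kappa$. Two extensions are homotopic through extensions.*

Choose closed semi-algebraic topological discs $\Delta_1,\dots,\Delta_N$ in $\mathbb P^1$ such that $\lambda_i$ is interior to $\Delta_i$, $\lambda\in\partial\Delta_i$, and two discs meet only at $\lambda$. Let $\omega_i$ be the positive boundary loop of $\Delta_i$, based at $\lambda$. Any system of loops used in [CE] is homotopic to such a system, by thickening the connecting arcs.

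The union $G=\bigcup_i\partial\Delta_i$ is a bouquet of circles, and $\mathbb P^1$ is obtained from it by attaching $N+1$ two-cells. Let $\kappa_i\colon D^2\to\Delta_i$ be a characteristic map with boundary loop $\omega_i$. After renumbering, the remaining cell has a characteristic map $\kappa_0$ with boundary loop
$$\omega_0=\omega_1\cdots\omega_N.$$
The image of $\kappa_0$ contains no $\lambda_i$.

For $i\ge1$ there is an $L$-family $H_i$ above $\omega_i$ which starts at the identity and consists of homeomorphisms onto the sections of the pencil (cf. [C2, Lemma 4.1]). The *monodromy* is $h_i=H_i(\cdot,1)$. If $f$ is a relative $q$-cell of $(L,M)$, then $f$ and $h_i\circ f$ agree on $\partial I^q$. By definition, $\mathrm{VAR}_{i,q}\langle f\rangle$ is the class of the sphere formed by $f$, reversed, and $h_i\circ f$.

This operator depends only on the homotopy class of $\omega_i$. For $q\ge2$ it is a homomorphism, and it sends the image of an absolute class $x$ to $h_i(x)-x$ (cf. [CE, Lemma 4.1 and Observation 4.2]). Here and below, a map and the homomorphisms it induces have the same name.

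## 2. The homotopy type of $X^\circ$

We first show that passing through an exceptional section amounts to attaching a tube.

**Lemma 2.1.** – *For $i\ge1$ there is an $L_i$-family $\phi_i$ above the inclusion of $\Delta_i$ for which the induced map*
$$\tilde X_{\partial\Delta_i}\cup_{L_i\times\partial\Delta_i}(L_i\times\Delta_i)\longrightarrow\tilde X_{\Delta_i}$$
*is an equivalence.*

*Proof.* Let $\rho\ge0$ be a smooth semi-algebraic function on $\mathbb P^n$ whose zero set is $\Sigma$. Choose $\varepsilon_0>0$ so that $\rho>2\varepsilon_0$ on $\mathcal M$, and so that $\rho$ has no critical value in $(0,2\varepsilon_0]$ on any stratum of $Y\cap\mathcal L_i$. For $0<\varepsilon\le\varepsilon_0$ put
$$A_\varepsilon=L_i\cap\{\rho>\varepsilon\},\qquad A=A_{\varepsilon_0}.$$
By the isotopy lemma applied to $\rho$, the spaces $L_i$ and $A_\varepsilon$ all retract by deformation onto $L_i\cap\{\rho\ge3\varepsilon_0/2\}$. Hence $A\subset A_\varepsilon$ is an equivalence, and there is an equivalence $r\colon L_i\to A$ equal to the identity on $M$.

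Fix $\varepsilon$. The map $(p,\rho)$ is a stratified submersion along the compact subsets of $\tilde Y\cap p^{-1}(\lambda_i)$ on which $\rho=\varepsilon$ or $\rho=\varepsilon_0$. By Whitney's condition (a), it remains so nearby. We may thus apply the isotopy lemma to $p$ on $\tilde Y\cap\{\rho\ge\varepsilon\}$, above a small open disc $D$ centred at $\lambda_i$, with these two levels as unions of strata. We obtain a trivialization
$$\psi_\varepsilon\colon\ A_\varepsilon\times D\ \xrightarrow{\ \sim\ }\ \tilde X_D\cap\{\rho>\varepsilon\}.$$
It is the identity above $\lambda_i$, and it maps $A\times D$ onto $\tilde X_D\cap\{\rho>\varepsilon_0\}$. The disc $D$ depends on $\varepsilon$.

Let $U^*=\tilde X_{\Delta_i\setminus\{\lambda_i\}}$ and $U_\varepsilon=U^*\cup(A_\varepsilon\times\{\lambda_i\})$. The space $U_\varepsilon$ is covered by the open sets $U^*$ and $\psi_\varepsilon(A_\varepsilon\times D)$. Their intersection is $\psi_\varepsilon(A_\varepsilon\times D^*)$, where $D^*=D\setminus\{\lambda_i\}$. The same description, with $A$ in place of $A_\varepsilon$, applies to $U_{\varepsilon_0}$. Therefore $U_{\varepsilon_0}\subset U_\varepsilon$ is an equivalence.

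Since $\rho>0$ on $L_i$, the open sets $U_\varepsilon$ exhaust $\tilde X_{\Delta_i}$. So $U_{\varepsilon_0}\subset\tilde X_{\Delta_i}$ is an equivalence. With $\psi=\psi_{\varepsilon_0}$, this says that $\tilde X_{\Delta_i}$ is the homotopy pushout of
$$U^*\xleftarrow{\ \psi\ }A\times D^*\longrightarrow A\times D.$$
This remains true when $D$ is replaced by a smaller closed disc, as we now do.

Define $R(x,\lambda_i)=r(x)$ for $x\in L_i$, and let $R(x,\mu)$ be the first component of $\psi^{-1}(x,\mu)$ for $(x,\mu)\in M\times D$. Since $L_i\times D$ retracts onto $L_i\times\{\lambda_i\}\cup M\times D$, this extends to a map $R\colon L_i\times D\to A$. Then
$$\phi_i(x,\mu)=\psi(R(x,\mu),\mu)$$
is an $L_i$-family above $D$. Extend it over the annulus $\Delta_i\setminus\operatorname{int}D$ by Lemma 1.2.

The map $(x,\mu)\mapsto(R(x,\mu),\mu)$ is homotopic over $D$ to $r\times\mathrm{id}$. We may therefore replace $A$ by $L_i$ in the homotopy pushout, and then $D$ by $\Delta_i$. Finally, the inclusions $\partial\Delta_i\subset\Delta_i\setminus\{\lambda_i\}$ and $\tilde X_{\partial\Delta_i}\subset U^*$ are equivalences. The lemma follows. ∎

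We regard $\phi_i$ as a family above $\kappa_i$. By Lemma 1.2 there is also an $L$-family $\phi_0$ above $\kappa_0$ with $\phi_0(\cdot,1)=\mathrm{id}$, where $1$ is the base point of $S^1$. These families are fixed from now on. Put
$$W=\bigcup_{\mu\in G}\mathcal P(\mu)\cap X,\qquad\text{so that}\qquad M\subset L\subset W\subset X^\circ.$$

**Proposition 2.2.** – *The following two maps are equivalences.*

(i) *The map $L\cup\coprod_{i=1}^N(L\times I)\to W$ defined by the $H_i$, each cylinder being attached along $L\times\partial I\cup M\times I$.*

(ii) *The map $W\cup\coprod_{i=0}^N(L_i\times D^2)\to X^\circ$ defined by the $\phi_i$, each tube being attached along $L_i\times S^1\cup M\times D^2$.*

*Proof.* First attach only along $L\times\partial I$ and $L_i\times S^1$. This gives maps
$$L\cup\coprod_{i=1}^N(L\times I)\to\tilde X_G,\qquad \tilde X_G\cup\coprod_{i=0}^N(L_i\times D^2)\to\tilde X.$$
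They are equivalences by the gluing lemma, applied to one cell of $\mathbb P^1$ at a time. For the cells $\Delta_i$, use Lemma 2.1. For an edge, or for the cell $\kappa_0$, the pull-back of $\tilde X$ to the parametrizing disc is a bundle. The family maps the product into this bundle by a homeomorphism on one fibre, hence by an equivalence on every fibre.

The two maps restrict to homeomorphisms onto $M\times G$ and $M\times\mathbb P^1$ respectively, and the inclusions of these subspaces are cofibrations. Collapse them onto $M$ in both source and target. The sources become the spaces in the statement. The targets become $W$ and $X^\circ$, because the projections $\tilde X_G\to W$ and $\tilde X\to X^\circ$ are proper surjections. One more application of the gluing lemma ends the proof. ∎

## 3. Homotopy groups after attaching products

Let $r\in\{1,2\}$. Let $Q$ be a space containing $M$, and let $(A_1,M),\dots,(A_k,M)$ be CW pairs. Form $Q'$ by attaching each $A_\nu\times D^r$ to $Q$ along a map
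$$A_\nu\times S^{r-1}\cup M\times D^r\to Q$$
whose restriction to $M\times D^r$ is the projection onto $M$. A relative $j$-cell $f$ of $(A_\nu,M)$ gives a $(j+r)$-cell $f\times\mathrm{id}_{D^r}$ of $Q'$ with boundary in $Q$. Once $I^j\times D^r$ is oriented, this defines a map
$$e_\nu\colon\ \pi_j(A_\nu,M)\to\pi_{j+r}(Q',Q).$$

**Lemma 3.1.** – *Suppose that $(Q,M)$ and all the $(A_\nu,M)$ are $(m-1)$-connected, with $m\ge1$.*

(i) *The pair $(Q',Q)$ is $(m+r-1)$-connected.*

(ii) *The map $\sum e_\nu\colon\bigoplus_\nu\pi_j(A_\nu,M)\to\pi_{j+r}(Q',Q)$ is an epimorphism for $2\le j\le2m-2$ and an isomorphism for $2\le j\le2m-3$.*

*Proof.* Up to homotopy equivalence relative to $M$, each $A_\nu$ is obtained from $M$ by attaching cells of dimension at least $m$. Their products with $D^r$ are the cells of $(Q',Q)$. This proves (i).

In (ii) we have $m\ge2$. All the spaces then have the same set of components as $M$, and we may suppose them connected. We begin with a single pair $(A,M)$.

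Put $P_1=A\times\partial I\cup M\times I$ and $P_0=A\times\{0\}\cup M\times I$. Since $P_0$ is a deformation retract of $A\times I$, the boundary map
$$\pi_{j+1}(A\times I,P_1)\to\pi_j(P_1,P_0)$$
is an isomorphism. Up to sign, it identifies $f\mapsto f\times\mathrm{id}_I$ with the homomorphism induced by the excision $(A\times\{1\},M\times\{1\})\subset(P_1,P_0)$. Both $(A,M)$ and $(P_0,M\times\{1\})$ are $(m-1)$-connected. By (BM), this homomorphism is bijective for $j<2m-2$ and surjective for $j=2m-2$.

If $r=2$, repeat the argument with the $m$-connected pair $(A\times I,P_1)$. In both cases, with $P=A\times S^{r-1}\cup M\times D^r$, the homomorphism
$$\pi_j(A,M)\to\pi_{j+r}(A\times D^r,P)$$
is bijective for $j<2m-2$ and surjective for $j=2m-2$.

Next, $M\to P$ and the composite $M\to P\to Q$ are $(m-1)$-connected, so $P\to Q$ is $(m-1)$-connected. The pair $(A\times D^r,P)$ is $(m+r-1)$-connected. By (BM), the map
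$$\pi_{j+r}(A\times D^r,P)\to\pi_{j+r}(Q',Q)$$
is again bijective for $j<2m-2$ and surjective for $j=2m-2$. This settles the case $k=1$.

In general, let $Q_\nu$ be the space obtained after $\nu$ attachments. By (i), each $(Q_\nu,M)$ is $(m-1)$-connected. Consider the exact sequence
$$\pi_{j+r}(Q_{\nu-1},Q)\to\pi_{j+r}(Q_\nu,Q)\to\pi_{j+r}(Q_\nu,Q_{\nu-1}).$$
The case $k=1$ applies to the map from $\pi_j(A_\nu,M)$ to the last group, and this map factors through the middle group. Surjectivity follows by induction on $\nu$. If $j\le2m-3$, the second arrow is also surjective in the next degree, so the first arrow is injective. Bijectivity follows by the same induction. ∎

## 4. The degeneration operator – Main result

Applied to Proposition 2.2, the construction of Section 3 gives, for $j\ge2$, homomorphisms
$$\sigma_i\colon\pi_j(L,M)\to\pi_{j+1}(W,L)\quad(1\le i\le N),$$
$$\tau_i\colon\pi_j(L_i,M)\to\pi_{j+2}(X^\circ,W)\quad(0\le i\le N).$$
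The boundary of the cell $H_i\circ(f\times\mathrm{id})$ consists of $f$, of $h_i\circ f$, and of a part which does not depend on the time parameter. We can thus orient $I^j\times I$ so that
$$\partial\sigma_i=\mathrm{VAR}_{i,j}.\tag{3}$$
We orient $I^j\times D^2$ so that it induces this orientation on $I^j\times S^1$.

For $i\ge1$, the *specialization map* is $s_i=\phi_i(\cdot,1)\colon L_i\to L$. It is the identity on $M$. Let $\bar\partial$ be the boundary map of the triple $(X^\circ,W,L)$.

**Lemma 4.1.** – *On relative homotopy groups of degree $j\ge2$, one has*
$$h_is_i=s_i,\qquad\bar\partial\tau_i=\sigma_is_i\quad(i\ge1),\qquad\bar\partial\tau_0=\sum_{i=1}^N\sigma_i\,h_{i-1}\cdots h_1.$$

*Proof.* Let $\phi$ be an $A$-family above a loop of $G$ based at $\lambda$. The rule $f\mapsto\phi\circ(f\times\mathrm{id})$ defines a map $\sigma_\phi\colon\pi_j(A,M)\to\pi_{j+1}(W,L)$. By Lemma 1.2, the loop and the initial map $\phi(\cdot,0)$ determine $\sigma_\phi$. They also determine the homotopy class of $\phi(\cdot,1)$ relative to $M$.

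When two families are concatenated, the maps $\sigma_\phi$ add. Indeed, the wall between the two cells is sent into $L$ and the edge joining their base points is sent to $*$, so the homotopy addition theorem applies.

The sphere $\partial(I^j\times D^2)$ is obtained by attaching the cell $I^j\times I$ to the contractible set $I^j\times\{1\}\cup\partial I^j\times D^2$. The map $\phi_i\circ(f\times\mathrm{id})$ sends this set into $L$. Hence $\bar\partial\tau_i=\sigma_\phi$, where $\phi$ is the restriction of $\phi_i$ to the boundary circle.

For $i\ge1$, this restriction starts and ends at $s_i$. Comparing it with the family $(x,t)\mapsto H_i(s_i(x),t)$ gives the first two formulas. For $i=0$, compare it with the concatenation of the families $(x,t)\mapsto H_\nu(h_{\nu-1}\cdots h_1(x),t)$, for $\nu=1,\dots,N$. This gives the third. ∎

For $j\ge2$, define the group of *invariant systems*
$$\mathrm{Inv}_j=\Bigl\{(y_0,\dots,y_N)\in\bigoplus_{i=0}^N\pi_j(L_i,M)\ \Bigm|\ s_i(y_i)=y_0\text{ for all }i\ge1\Bigr\}.$$
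In the rest of this section we assume the following.

**Hypothesis $(C_m)$.** – *The integer $m$ is at least $1$, and $(L_i,M)$ is $(m-1)$-connected for $0\le i\le N$.*

Put $\sigma(x_1,\dots,x_N)=\sum\sigma_i(x_i)$ and $\tau(y_0,\dots,y_N)=\sum_{i\ge1}\tau_i(y_i)-\tau_0(y_0)$. For $j\le2m-3$, the groups $\pi_j(L_i,M)$ are abelian, since they are trivial when $j\le2$. In this range we define
$$\delta\colon\ \bigoplus_{i=0}^N\pi_j(L_i,M)\to\pi_j(L,M)^N,\qquad \delta(y)=\bigl(s_i(y_i)-h_{i-1}\cdots h_1(y_0)\bigr)_{1\le i\le N}.$$
We also set $\mathrm{Inv}_1=0$ when $m\ge2$.

**Lemma 4.2.** – (i) *The pair $(W,L)$ is $m$-connected, and $(X^\circ,W)$ is $(m+1)$-connected.*

(ii) *The maps $\sigma$ and $\tau$ are surjective for $2\le j\le2m-2$ and bijective for $1\le j\le2m-3$.*

(iii) *For $1\le j\le2m-3$, one has $\bar\partial\tau=\sigma\delta$ and $\ker\delta=\mathrm{Inv}_j$.*

(iv) *For $2\le q\le2m-2$, the kernel of $\pi_q(L)\to\pi_q(W)$ is $V_q$.*

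*Proof.* Assertions (i) and (ii) follow from Proposition 2.2 and Lemma 3.1, applied first with $Q=L$ and then with $Q=W$. For $j=1$, all the groups in (ii) and (iii) are trivial.

The formula in (iii) is Lemma 4.1. Suppose that $\delta(y)=0$ and that $h_1,\dots,h_{i-1}$ fix $y_0$. Then $s_i(y_i)=y_0$, and $h_i$ fixes $y_0$ because $h_is_i=s_i$. By induction, $y\in\mathrm{Inv}_j$. Conversely, if $y\in\mathrm{Inv}_j$, then every $h_i$ fixes $y_0$, so $\delta(y)=0$.

Finally, the kernel in (iv) is $\partial\pi_{q+1}(W,L)$, which equals $V_q$ by (ii) and (3). ∎

**Definition 4.3.** – Let $2\le q\le2m-2$ and $y\in\mathrm{Inv}_{q-1}$. By Lemma 4.2(iii), the class $\partial\tau(y)\in\pi_q(W)$ vanishes in $\pi_q(W,L)$. It therefore comes from an element of $\pi_q(L)$, which is unique modulo $V_q$ by Lemma 4.2(iv). The resulting homomorphism
$$\mathrm{DEG}_q\colon\ \mathrm{Inv}_{q-1}\to\pi_q(L)/V_q$$
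is the *degeneration operator*.

**Theorem 4.4.** – *Let $X$ be any quasi-projective variety, with a pencil satisfying $(C_m)$.*

(i) *The inclusion induces an isomorphism $\pi_m(L)/V_m\xrightarrow{\sim}\pi_m(X^\circ)$.*

(ii) *For $2\le q\le2m-2$, the following sequence is exact:*
$$\mathrm{Inv}_{q-1}\xrightarrow{\ \mathrm{DEG}_q\ }\pi_q(L)/V_q\longrightarrow\pi_q(X^\circ).$$

(iii) *For the same values of $q$, there is an exact sequence*
$$\pi_q(L,M)^N\xrightarrow{\ \sigma\ }\pi_{q+1}(X^\circ,L)\longrightarrow\mathrm{Inv}_{q-1}\longrightarrow0.$$
*If $q\le2m-3$, the kernel of its first map is the image of $\delta$.*

The case $m=1$ of (i) is the theorem of [EP]. We include its short proof for completeness.

*Proof.* We start with (ii). By Lemma 4.2(iv), the group $\pi_q(L)/V_q$ embeds in $\pi_q(W)$. By Lemma 4.2(ii), the kernel of $\pi_q(W)\to\pi_q(X^\circ)$ consists of the classes $\partial\tau(y)$ with $y\in\bigoplus_i\pi_{q-1}(L_i,M)$. Such a class comes from $\pi_q(L)$ if and only if $\sigma\delta(y)=\bar\partial\tau(y)$ vanishes. Since $q-1\le2m-3$, the map $\sigma$ is injective in this degree, so the condition is $y\in\mathrm{Inv}_{q-1}$. This proves (ii).

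For (iii), use the exact sequence of the triple:
$$\pi_{q+2}(X^\circ,W)\xrightarrow{\bar\partial}\pi_{q+1}(W,L)\to\pi_{q+1}(X^\circ,L)\to\pi_{q+1}(X^\circ,W)\xrightarrow{\bar\partial}\pi_q(W,L).$$
By Lemma 4.2, the map $\sigma$ is onto the second group, and the last arrow is identified with $\delta$. If $q\le2m-3$, the first arrow is identified with $\delta$ too.

We turn to (i). The map is onto, because $(X^\circ,L)$ is $m$-connected by Lemma 4.2(i). If $m\ge2$, it is injective by (ii), since $m\le2m-2$ and $\mathrm{Inv}_{m-1}=0$.

Let $m=1$. Then $\pi_1(X^\circ)=\pi_1(W)$. In the cell structure used for Lemma 3.1(i), the pair $(W,L)$ has no cells of dimension less than $2$. Its two-cells impose relations $h_i\circ\gamma\simeq\gamma$, for paths $\gamma$ of $L$ with both ends in $M$. If $\gamma$ lies in the component of $*$, choose a path $\beta$ from its end to $*$. Both $\beta$ and $\gamma\beta$ are relative one-cells, and the relation for $\gamma$ follows from the triviality of their variations. So the kernel is contained in $V_1$. Conversely, the variation of a one-cell $f$ bounds the square $H_i\circ(f\times\mathrm{id})$ in $W$. ∎

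## 5. The Chéniot–Eyral conjecture and its singular form

We now check $(C_m)$ with the Lefschetz theorem. Let $S\subset X$ be a connected stratum of complex dimension $s$. Near a point of $S$, the space $X$ is the product of $\mathbb R^{2s}$ with the cone on the link $\mathrm{Lk}(S)$. The *rectified homotopical depth* satisfies $\mathrm{rhd}\,X\ge r$ if and only if each $\mathrm{Lk}(S)$ is $(r-s-2)$-connected (cf. [HL2]). Here $(-1)$-connected means non-empty, and lower connectivity is no condition. One has $\mathrm{rhd}\,X\ge d$ if $X$ is non-singular, or more generally a local complete intersection.

For a hyperplane $\mathcal L$ transverse to a Whitney stratification of $Y$ compatible with $Z$, the following two statements are known.

**(L1)** *If $\mathrm{rhd}\,X\ge r$, then $(X,\mathcal L\cap X)$ is $(r-1)$-connected* (cf. [HL2], [E], and [HL1], [GM] for non-singular $X$).

**(L2)** *If $Y=\mathbb P^n$ and $Z\ne\emptyset$ has codimension $c$, then $(X,\mathcal L\cap X)$ is $(n+c-2)$-connected* (cf. [C1]).

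In situation (b), we take $X$ itself as a stratum, which changes neither the monodromies nor the groups $V_q$. The next theorem contains Theorem A and the exactness of (2).

**Theorem 5.1.** – *In situation (a), and in situation (b) with $\dim Z\ge1$, Hypothesis $(C_m)$ holds and Theorem 4.4 is true with $X$ in place of $X^\circ$. In situation (b) with $Z$ finite, the map (1) is also an isomorphism.*

*Proof.* In situation (a), each $L_i$ is non-singular, because the points of tangency have been removed. Its components have dimension at least $d-1=m$. Applying (L1) to $L_i$ and to the hyperplane $\mathcal M$ gives $(C_m)$. The pair $(X,X^\circ)$ is $(2d-1)$-connected by general position, and $2d-1=2m+1$. So none of the groups in Theorem 4.4 changes when $X^\circ$ is replaced by $X$.

In situation (b), we have $X^\circ=X$. Suppose that $\dim Z\ge1$. No member of the pencil contains a positive-dimensional component of $Z$, since $\Sigma$ is finite. Hence $Z$ meets each member in a non-empty set of codimension $c$ in that member. By (L2) in $\mathbb P^{n-1}$, each $(L_i,M)$ is $(n+c-3)$-connected. This is $(C_m)$.

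If $Z$ is finite, then $m=2n-2$ and $L=\mathbb P^{n-1}$. The composite $\pi_m(L)\to\pi_m(X)\to\pi_m(\mathbb P^n)$ is bijective, since $(\mathbb P^n,\mathbb P^{n-1})$ is $(2n-1)$-connected. Thus the first map is injective, $V_m=0$, and the epimorphism (1) is an isomorphism. ∎

For singular $X$, let $X_0$ be the union of the zero-dimensional strata contained in $X$. It is a subset of $\Sigma$.

**Theorem 5.2.** – *If $\mathrm{rhd}(X\setminus X_0)\ge m+1\ge2$, then $(C_m)$ holds and the inclusion induces an isomorphism*
$$\pi_m(L)/V_m\xrightarrow{\ \sim\ }\pi_m(X\setminus X_0).$$
*If moreover the links of the points of $X_0$ are $m$-connected, the target is $\pi_m(X)$.*

The first assertion applies to every local complete intersection of pure dimension $d\ge2$, with $m=d-1$. For $X_0=\emptyset$, the homological analogue is [H2, Theorem 1.5.4].

*Proof.* The strata of $L_i$ are transverse sections of strata of $X\setminus X_0$. They have the same links and one dimension less. Hence $\mathrm{rhd}\,L_i\ge m$, and (L1) gives $(C_m)$.

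Let $x\in\Sigma$ lie on a stratum $S\subset X$ of dimension $s\ge1$. A neighbourhood of $x$ in $X$ is the cone on the join $S^{2s-1}*\mathrm{Lk}(S)$. As $\mathrm{Lk}(S)$ is $(m-s-1)$-connected, this join is $(m+s-1)$-connected, hence $m$-connected. Putting $x$ back therefore amounts to attaching cells of dimension at least $m+2$, which does not change $\pi_m$. The isomorphism now follows from Theorem 4.4(i). The same argument at the points of $X_0$ gives the last assertion. ∎

The points of $X_0$ cannot be ignored. For the cone $X\subset\mathbb P^3$ over a non-singular plane cubic, the complement of the vertex is a line bundle over $L$. Thus $V_1$ is trivial and $\pi_1(L)=\mathbb Z^2$, while $X$ is simply connected.

## 6. Varieties for which the variations suffice

The following theorem completes the proof of Theorem B.

**Theorem 6.1.** – *The kernel of $\pi_q(L)\to\pi_q(X)$ equals $V_q$ in each of the following cases.*

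(i) *$X$ is a non-singular affine variety of pure dimension $d$, and $2\le q\le2d-4$.*

(ii) *$X$ is a non-singular projective complete intersection of dimension $d$, and $2\le q\le2d-4$.*

(iii) *$X=\mathbb P^n\setminus Z$, where $Z$ has codimension $c<n$ and is set-theoretically defined by $c$ equations, and $2\le q\le2(n+c)-6$.*

In (i), the variety need only be affine as an abstract variety. The proof rests on a cohomological criterion.

**Lemma 6.2.** – *Assume that $(C_m)$ holds, that $X$ is connected and that $(X,X^\circ)$ is $(m+1)$-connected. Let $q\ge2$, and suppose that*
$$H^k(X,L;\mathcal G)=0\qquad\text{for }m+2\le k\le q+1$$
*and for every local system $\mathcal G$ on $X$. Then $\pi_q(L)\to\pi_q(X)$ and $\pi_q(L)\to\pi_q(W)$ have the same kernel.*

*Proof.* By Lemma 4.2(i), the pair $(X,W)$ is $(m+1)$-connected. Replace the inclusion $W\to X$ by its mapping path fibration. The fibre $F$ is $m$-connected, and constant paths give a section over $L$.

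The obstructions to extending this section over the successive skeleta of $X$ lie in the groups $H^k(X,L;\pi_{k-1}(F))$, with local coefficients (cf. [St, Part III]). These groups vanish for $k\le m+1$ because the coefficients do, and for $m+2\le k\le q+1$ by assumption. Hence the inclusion $L\to W$ extends to the union of $L$ and the $(q+1)$-skeleton of $X$. A $q$-sphere of $L$ which is null-homotopic in $X$ is null-homotopic in this union, and therefore in $W$. The converse is clear. ∎

*Proof of Theorem 6.1.* We may assume that $X$ is connected. Take $m=d-1$ in (i) and (ii), and $m=n+c-2$ in (iii). By the proof of Theorem 5.1 and by Lemma 4.2(iv), only the vanishing condition of Lemma 6.2 needs checking.

(i) By [AF], the spaces $X$ and $L$ have the homotopy type of complexes of dimension at most $d$ and $d-1$. So $H^k(X,L;\mathcal G)=0$ for $k>d=m+1$.

(ii) Here $X$ is simply connected, so $\mathcal G$ is constant. By duality, $H^k(X,L;\mathcal G)=H_{2d-k}(X\setminus L;\mathcal G)$. The space $X\setminus L$ is a Milnor fibre of the affine cone over $L$, which is an isolated complete intersection singularity. By [H1], it has the homotopy type of a bouquet of $d$-spheres. So the group vanishes for $d<k<2d$.

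(iii) Each of $X$ and $L$ is covered by $c$ affine open sets, whose intersections are affine. By [AF] and the Mayer–Vietoris sequence, their cohomology with coefficients in $\mathcal G$ vanishes above degrees $n+c-1$ and $n+c-2$ respectively. So $H^k(X,L;\mathcal G)=0$ for $k>m+1$. ∎

**Remark.** – In cases (i) and (iii), Lemma 6.2 applies for every $q$. By Proposition 2.2(i), the kernel of $\pi_q(L)\to\pi_q(X)$ is then determined in *all* degrees by the pair $(L,M)$ and the monodromies $h_i$. As we show next, it need not equal $V_q$ beyond the stated range.

## 7. Optimality of the range and of the hypotheses

The bound $2d-4$ is already sharp for the varieties of [CE, Theorem 5.2].

**Proposition 7.1.** – *Let $X$ be the complement of a non-singular hypersurface of degree $k\ge3$ in $\mathbb P^d$, with $d\ge3$. For every pencil as in Section 1, the map $\pi_{2d-3}(L)\to\pi_{2d-3}(X)$ is zero and the group $\pi_{2d-3}(L)/V_{2d-3}$ is infinite.*

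*Proof.* Put $m=d-1$ and $q=2m-1=2d-3$. Let $F$ be an equation of the hypersurface. Then $\hat X=\{F=1\}\subset\mathbb C^{d+1}$ is a $k$-fold covering of $X$. Let $\hat L$ and $\hat M$ be the inverse images of $L$ and $M$.

These three spaces are Milnor fibres of isolated homogeneous singularities. By [Mi], they have the homotopy type of bouquets of spheres of dimensions $m+1$, $m$ and $m-1$. In particular, the inclusions $\hat M\subset\hat L$ and $\hat L\subset\hat X$ are null-homotopic. This proves the first assertion.

The isotopies $H_i$ lift to $\hat X$. They give orientation-preserving homeomorphisms $\hat h_i$ of $\hat L$ which fix $\hat M$ pointwise. We may compute the variations in degree $q$ on the pair $(\hat L,\hat M)$, using the $\hat h_i$.

The intersection form $a\cdot b$ on $H_m(\hat L)=\pi_m(\hat L)$ is not zero. Otherwise, the classical monodromy of the singularity would act trivially on homology, since its difference from the identity factors through this form (cf. [Mi]). That monodromy generates the deck group of $\hat L\to L$. We would then have $\chi(L)=\chi(\hat L)=k\chi(L)$, so $\chi(\hat L)=0$. But $\chi(\hat L)=1+(-1)^m(k-1)^d\ne0$.

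Let $(\iota_a)$ be the classes of the spheres of the bouquet $\hat L$. By Hilton's theorem [Hi], the vector space $\pi_q(\hat L)\otimes\mathbb Q$ has as a basis the Whitehead products $[\iota_a,\iota_b]$ with $a<b$, together with the $[\iota_a,\iota_a]$ if $m$ is even. Both the Whitehead product and the intersection form are $(-1)^m$-symmetric. There is thus a unique homomorphism
$$\Theta\colon\pi_q(\hat L)\to\mathbb Q\qquad\text{with}\qquad\Theta([a,b])=a\cdot b.$$
It is non-zero and invariant under the $\hat h_i$. It suffices to show that $\Theta$ vanishes on every variation.

A based null-homotopy of $\hat M\subset\hat L$ is a map $g\colon(C\hat M,\hat M)\to(\hat L,\hat M)$, where $C$ denotes the reduced cone. The group $\pi_q(\hat L,\hat M)$ is generated by the images of absolute classes $x$ and by the classes $g\circ Cz$, with $z\in\pi_{q-1}(\hat M)$.

The variation of $x$ is $\hat h_i(x)-x$, on which $\Theta$ vanishes. The variation of $g\circ Cz$ is, up to sign, the composite of the suspension of $z$ with the map from the suspension of $\hat M$ to $\hat L$ formed by $g$ and $\hat h_i\circ g$. If $m=2$, then $z\in\pi_2(\hat M)=0$. If $m\ge3$, then $q-1>m-1$, so a non-zero multiple of $z$ is a sum of Whitehead products, again by Hilton's theorem. Suspension kills these products. In both cases the variation has finite order, and $\Theta$ vanishes on it. ∎

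*Proof of Theorem C.* In Proposition 7.1, take $F=x_0^k+\dots+x_d^k$ and the pencil with axis $x_0=x_1=0$. This axis is transverse to the hypersurface. On a member of the pencil, with coordinates $(u,x_2,\dots,x_d)$, one has
$$F=\gamma u^k+x_2^k+\dots+x_d^k$$
for some constant $\gamma$. The member is exceptional exactly when $\gamma=0$. In that case $L_i$ is a line bundle with zero section $M$, so $\pi_j(L_i,M)=0$ for all $j$. It follows that every $\mathrm{Inv}_j$ is zero. Proposition 7.1 gives the rest. ∎

Thus no homomorphism in place of $\mathrm{DEG}_q$ can make (2) exact for $q=2d-3$. We end with two examples concerning the other features of Theorem 4.4.

**Example 7.2** (the degeneration operator is needed). – Let $X=\mathbb P^k\times\mathbb P^{k+1}$ in its Segre embedding, with $k\ge1$, so that $d=2k+1$. A hyperplane is given by a $(k+1)\times(k+2)$ matrix, and it is tangent to $X$ exactly when the matrix has rank at most $k$. This condition has codimension $2$. A generic pencil therefore has no tangent member, and $V_q=0$ for all $q$.

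The section $L$ is a $\mathbb P^k$-bundle over $\mathbb P^k$, with a cross-section given by the kernel of the matrix. Hence $\pi_d(L)=\mathbb Z^2$, whereas $\pi_d(X)=\mathbb Z$. So the variations alone fail one degree above the conjecture. For $k\ge2$ we have $d\le2d-4$, and Theorem B shows that $\mathrm{DEG}_d\ne0$.

**Example 7.3** (the exceptional sections are needed in $(C_m)$). – Let $X=(\mathbb C^2\setminus\{0\})^2\subset\mathbb P^4$. Then $L$ is $\mathbb C^3$ minus two disjoint lines, and $M$ is a plane minus its two points of intersection with these lines. Both spaces are simply connected, and their reduced homology is freely generated by the two linking $3$-spheres. So $M\subset L$ is an equivalence, and $L\simeq S^3\vee S^3$.

Thus $(L,M)$ is $(m-1)$-connected for every $m$, and all the variations vanish. Yet $\pi_5(L)$ is infinite, while $\pi_5(X)=\pi_5(S^3\times S^3)$ is finite. Theorem 4.4(i) would therefore be false for $m=5$ if only the pair $(L,M)$ were assumed $(m-1)$-connected.
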